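\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{questintro}[thmintro]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Tbar}{\overline{\mathcal T}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Representations and hyperbolic quotients of MCG]{A finiteness criterion for representations of mapping class groups\\ and applications to hyperbolic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed surface of genus at least three, and consider a linear representation of its mapping class group, over any field, in which Dehn twists have finite order. We show that the image is finite as soon as one four-holed sphere subgroup has finite image. It follows that hyperbolic quotients of the mapping class group have no infinite linear images. In the other direction, we show that the genus three mapping class group is fully residually relatively hyperbolic, and therefore acts on an $\ell^p$ space with unbounded orbits. No residual finiteness assumption is made.
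\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S$ is a closed oriented surface of genus $g\ge3$, and $DT_K\triangleleft MCG(S)$ is generated by the $K$-th powers of all Dehn twists.

Behrstock, Hagen, Martin and Sisto proved that $MCG(S)/DT_K$ is hierarchically hyperbolic for suitable $K$ \cite{BHMS}. Assuming that hyperbolic groups are residually finite, they continued the construction until they reached infinite hyperbolic quotients of $MCG(S)$. They asked whether such quotients exist unconditionally, and whether they can be CAT(0) \cite[Questions 11 and 12]{BHMS}. By analogy with the role of virtually special groups in the virtual Haken theorem, they proposed finding a class of hyperbolic groups that is provably residually finite and suffices for their construction.

A hyperbolic group that is not residually finite has since been constructed \cite{OAI}. Unconditional hyperbolic quotients are known for small surfaces, such as the genus two surface \cite{BHMS} and the five-holed sphere \cite{MS}. Here we prove unconditional statements in genus at least three.

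\subsection*{Hyperbolic quotients are not linear}

\begin{thmintro}\label{thmi:hyp}
Let $G$ be a hyperbolic quotient of $MCG(S)$.
\begin{enumerate}[(A)]
\item Every finite-dimensional linear representation of a finite-index subgroup of $G$, over any field, has finite image.
\item If $G$ is infinite, it does not act properly and cocompactly on a Hadamard manifold of non-positive complex sectional curvature.
\end{enumerate}
In particular, $MCG(S)$ has no infinite linear hyperbolic quotient.
\end{thmintro}

So the quotients sought in \cite{BHMS} cannot be virtually special, Anosov, or uniform lattices in rank one Lie groups. Residual finiteness for them cannot be obtained from Malcev's theorem. Part (B) gives a negative answer to \cite[Question 12]{BHMS} for a class of CAT(0) spaces that includes the quarter-pinched manifolds \cite{Hernandez}.

Theorem \ref{thmi:hyp} follows from a criterion that does not involve hyperbolic groups. For a subsurface $Y$, let $MCG(Y|S)$ be the group of mapping classes supported on $Y$. A \emph{lantern} is an essential four-holed sphere in $S$ with connected complement. All lanterns lie in one $MCG(S)$--orbit.

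\begin{thmintro}\label{thmi:lantern}
Let $k$ be a field and let $\rho\colon MCG(S)\to\GL_n(k)$ send every Dehn twist to an element of finite order. If $\rho(MCG(L|S))$ is finite for a lantern $L$, then $\rho$ has finite image.
\end{thmintro}

The linearity hypothesis cannot be dropped, by Theorem \ref{thmi:genus3} below. The criterion also has a uniform version, which constrains finite quotients.

\begin{corintro}\label{cori:uniform}
For all $g,K,n,b$ there is $B$ with the following property. If $\rho\colon MCG(S)/DT_K\to\GL_n(k)$ is a representation over any field, and the image of $MCG(L|S)$ has order at most $b$, then the image of $\rho$ has order at most $B$.
\end{corintro}

\subsection*{Relatively hyperbolic quotients}
In genus two, $MCG/DT_K$ is relatively hyperbolic for suitable $K$ \cite[Theorem 4]{BHMS}. We observe that one more step of the construction in \cite{BHMS} is unconditional, and that this step suffices in genus three.

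\begin{thmintro}\label{thmi:genus3}
Every finite subset of $MCG(S)$ injects in a hierarchically hyperbolic quotient $\bar G$ that contains a non-abelian free group and has no infinite linear image. If $g=3$, then $\bar G$ can be chosen hyperbolic relative to subgroups of infinite index.
\end{thmintro}

\begin{corintro}\label{cori:lp}
For all large $p$, the genus three mapping class group has an affine isometric action on an $\ell^p$ space with unbounded orbits.
\end{corintro}

Kielak noticed that the conclusion of Corollary \ref{cori:lp} would follow from the existence of a non-elementary hyperbolic quotient, see \cite[Remark 8]{BHMS}.

\subsection*{Methods and related work}
A representation of $MCG(S)/DT_K$ gives a local system on a finite cover of the Deligne--Mumford compactification $\Mbar_g$. This point of view is developed by Eyssidieux and Funar \cite{EF}, and Deroin and Eynard use it to attach cohomology classes on $\Mbar_g$ to quantum representations \cite{DE}. We use the class given by the energy of a pluriharmonic map. That such classes control linear representations along chains of compact curves is the main idea behind the linear Shafarevich conjecture \cite{KR,Eyssidieux,EKPR}. We combine it with Faber's inequalities for nef divisors \cite{Faber}, in the way that Gibney, Keel and Morrison use those inequalities to study morphisms out of $\Mbar_g$ \cite{GKM}. The passage from isolated orthogonality to relative hyperbolicity in genus three follows the genus two argument of \cite{BHMS}.

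\subsection*{Speculations}
These results fall short of answering \cite[Question 11]{BHMS}: we do not decide whether $MCG(S)$ has an infinite hyperbolic quotient for any $g\ge3$. They also say nothing about separability of convex-cocompact subgroups. Theorem \ref{thmi:hyp} suggests the following question.

\begin{questintro}
Can the bound $B$ in Corollary \ref{cori:uniform} be chosen independently of $n$?
\end{questintro}

By Lemma \ref{lem:displace}, a positive answer would show that every residually finite hyperbolic quotient of $MCG(S)$ is finite.

\subsection*{Outline}
Sections \ref{sec:moduli} and \ref{sec:energy} contain background on moduli space and on pluriharmonic maps. In Section \ref{sec:fixed} we prove a boundedness criterion. In Section \ref{sec:linear} we deduce Theorem \ref{thmi:lantern} and Corollary \ref{cori:uniform}. Section \ref{sec:quotients} contains the applications to quotients.

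\section{Background on moduli space}\label{sec:moduli}

\subsection{Three subgroups}
We use three kinds of subsurface: a lantern $L$, a one-holed torus $T$, and a two-holed torus $Y$ with connected complement. Each kind forms a single $MCG(S)$--orbit. The groups $MCG(L|S)$ and $MCG(T|S)$ are generated by finitely many Dehn twists.

Capping both boundary components of $Y$ gives a surjection $MCG(Y|S)\to \mathrm{SL}_2(\mathbb Z)$. We denote its kernel by $P(Y)$. By the Birman exact sequence, $P(Y)$ is an extension of the point-pushing group $F_2$ by the two boundary twists, so it is finitely generated. If $T\subset Y$, then $MCG(T|S)$ also surjects onto $\mathrm{SL}_2(\mathbb Z)$, so
\begin{equation}\label{eq:product}
MCG(Y|S)=P(Y)\cdot MCG(T|S).
\end{equation}
See \cite{FM} for these facts.

\subsection{Level covers}
Let $\Tbar$ be the augmented Teichm\"uller space, so that $\Mbar_g=\Tbar/MCG(S)$. Let $\Gamma\triangleleft MCG(S)$ be a finite-index normal subgroup acting trivially on $H_1(S;\mathbb Z/3)$. We use the following standard facts, see \cite{ACG,HV}.
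\begin{itemize}
\item $\Mbar_\Gamma=\Tbar/\Gamma$ is a normal projective variety with quotient singularities, and $\Mbar_\Gamma\to\Mbar_g$ is a finite Galois map.
\item The $\Gamma$--stabilizer of a point of $\Tbar$ consists of multitwists. The point has a neighborhood that is invariant under this stabilizer and disjoint from its other $\Gamma$--translates.
\end{itemize}

\begin{lemma}\label{lem:level}
Let $\rho$ be a homomorphism defined on $MCG(S)$ that sends all Dehn twists to elements of finite order. Every finite-index subgroup of $MCG(S)$ contains a subgroup $\Gamma$ as above for which
\[
\Tbar/(\Gamma\cap\ker\rho)\longrightarrow \Mbar_\Gamma
\]
is an unbranched covering with deck group $\rho(\Gamma)$.
\end{lemma}

\begin{proof}
There are finitely many conjugacy classes of Dehn twists, so $DT_K<\ker\rho$ for some $K>0$. Let $A_1,\dots,A_r$ be the groups of multitwists about representatives of the orbits of pants decompositions. The subgroup $A_j^K$ of $K$-th powers has finite index in $A_j$. It is separable in $MCG(S)$, since all abelian subgroups are \cite{LM}. We can therefore choose $\Gamma$ with $\Gamma\cap A_j<A_j^K$ for all $j$.

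As $\Gamma$ is normal, every multitwist in $\Gamma$ then lies in $\ker\rho$. So $\ker\rho$ contains all point stabilizers for the action of $\Gamma$ on $\Tbar$, and the lemma follows from the second fact above.
\end{proof}

We call the resulting surjection $\pi_1(\Mbar_\Gamma)\to\rho(\Gamma)$ the \emph{monodromy}.

\subsection{Three curves}
Pinch the boundary of $L$, $T$ or $Y$, and fix a complex structure on the complement. We obtain the following complete curves in $\Mbar_g$.
\begin{itemize}
\item $C_L$ is obtained by varying the four-pointed rational component.
\item $C_T$ is obtained by varying the one-pointed elliptic component.
\item $C_Y$ is obtained by fixing the elliptic component and one of its two attaching points, and moving the other.
\end{itemize}

A component of the preimage in $\Tbar$ of the open part of $C_L$ is a copy of the Teichm\"uller space of $L$. Its stabilizer preserves $\partial L$ and the fixed complex structure, so it contains $MCG(L|S)$ with finite index. The same holds for $C_T$ and $MCG(T|S)$. For $C_Y$, the component is a fiber of the forgetful map $\mathcal T_{1,2}\to\mathcal T_{1,1}$, and its stabilizer contains $P(Y)$ with finite index. This gives the following lemma.

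\begin{lemma}\label{lem:monodromy}
In the setting of Lemma \ref{lem:level}, let $Z\to\Mbar_\Gamma$ be a morphism from a smooth connected complete curve whose image in $\Mbar_g$ is $C_L$, $C_T$ or $C_Y$. Then the monodromy group of $Z$ is commensurable with a conjugate of $\rho(MCG(L|S))$, $\rho(MCG(T|S))$ or $\rho(P(Y))$, respectively.\qed
\end{lemma}

\subsection{Nef divisors}
Let $N^1$ denote real divisor classes modulo numerical equivalence. A class is \emph{nef} if it has non-negative degree on every complete curve. For $g\geq 3$, the space $N^1(\Mbar_g)$ has a basis consisting of the Hodge class $\lambda$ and the boundary classes $\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$ \cite{AC}.

\begin{lemma}\label{lem:nef}
Let $D\in N^1(\Mbar_g)$ be nef, with $D\cdot C_L=0$. Then $D\cdot C_Y=0$. If moreover $D\cdot C_T=0$, then $D=0$.
\end{lemma}

\begin{proof}
Write $D=a\lambda-\sum_ib_i\delta_i$. Up to positive factors, $D\cdot C_L=b_0$ and $D\cdot C_T=a-12b_0+b_1$. For each $i\ge1$ there are also complete curves on which $D$ has degree $b_i$ and $2b_0-b_i$. These computations are in \cite{Faber} and \cite[Theorem 2.1]{GKM}.

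Hence $b_0=0$ and $0\le b_i\le 2b_0$, so $D=a\lambda$. The class $\lambda$ is pulled back from the Satake compactification of the moduli space of abelian varieties, under the map that records the Jacobian of the normalization. This map is constant on $C_Y$, so $D\cdot C_Y=0$. Finally, $D\cdot C_T=0$ forces $a=0$.
\end{proof}

\section{Background on pluriharmonic maps}\label{sec:energy}

A subgroup of a locally compact group is \emph{bounded} if it is relatively compact. This property is invariant under conjugacy and commensurability.

\begin{defn}\label{defn:admissible}
A finitely generated subgroup $H$ of a locally compact group $\mathbf G$ is \emph{admissible} if one of the following holds.
\begin{enumerate}[(i)]
\item $\mathbf G=\GL_n(F)$ for a local field $F$, and $H$ acts semisimply on $\bar F^n$.
\item $H$ is discrete and free abelian.
\item $\mathbf G$ is the isometry group of a Hadamard manifold of non-positive complex sectional curvature, and $H$ fixes no point at infinity.
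\end{enumerate}
\end{defn}

The next statement collects known results in the form that we need.

\begin{thm}\label{thm:energy}
Let $X$ be a smooth complex projective variety, and let $\tau\colon\pi_1(X)\to\mathbf G$ have admissible image. There is a nef class $e\in N^1(X)$ such that, for every morphism $f\colon Z\to X$ from a smooth connected complete curve,
\[
\deg f^*e=0\iff \tau(f_*\pi_1(Z))\text{ is bounded}.
\]
In particular, if $e=0$ then $\tau$ has bounded image.
\end{thm}

\begin{proof}
Suppose first that we are in case (i), with $F$ non-archimedean. The Katzarkov reduction of $\tau$ is a morphism from $X$ to a projective variety that contracts an irreducible subvariety exactly when $\tau$ is bounded on the fundamental group of its normalization. See \cite{Katzarkov,Eyssidieux}, and \cite{CDY} for local fields of any characteristic. Take $e$ to be the pullback of an ample class.

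In all other cases $\pi_1(X)$ acts on a Hadamard manifold of non-positive complex sectional curvature. This is the symmetric space in case (i), and a Euclidean space on which the image acts as a lattice of translations in case (ii). There is an equivariant harmonic map $u$ from the universal cover of $X$, by \cite{Corlette,Labourie}, or by Hodge theory in case (ii). By \cite{Sampson}, $u$ is pluriharmonic. Hence $\omega=i\langle\partial u\wedge\bar\partial u\rangle$ is a closed semipositive $(1,1)$--form on $X$. Let $e$ be the class in $N^1(X)$ whose degree on each curve is the integral of $\omega$.

Up to a constant factor, $\deg f^*e$ is the energy of $u\circ f$. This map is harmonic, so it minimizes energy among equivariant maps. Its energy is therefore zero exactly when $\tau(f_*\pi_1(Z))$ fixes a point, that is, when this group is bounded.

For the last assertion, apply the equivalence to a complete intersection curve $Z$, for which $\pi_1(Z)\to\pi_1(X)$ is onto by the Lefschetz theorem.
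\end{proof}

\section{A boundedness criterion}\label{sec:fixed}

\begin{prop}\label{prop:fixed}
Let $\rho\colon MCG(S)\to\mathbf G$ send all Dehn twists to elements of finite order. Suppose that $\rho(\Gamma)$ is admissible for all sufficiently deep finite-index normal subgroups $\Gamma$, and that $\rho(MCG(L|S))$ is bounded. Then:
\begin{enumerate}
\item\label{item:push} $\rho(P(Y))$ is bounded;
\item\label{item:all} if $\rho(MCG(T|S))$ is bounded, then so is $\rho(MCG(S))$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Gamma$ as in Lemma \ref{lem:level}, with $\rho(\Gamma)$ admissible. Let $r\colon X\to\Mbar_\Gamma$ be a projective resolution of singularities. The fibers of $r$ are connected, so $r$ is surjective on fundamental groups. Composing with the monodromy gives a surjection $\tau\colon\pi_1(X)\to\rho(\Gamma)$. Let $e\in N^1(X)$ be the class from Theorem \ref{thm:energy}.

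\textbf{Descending to $\Mbar_\Gamma$:} A curve contracted by $r$ has trivial monodromy, so $e$ has degree zero on it. Since $\Mbar_\Gamma$ has quotient singularities, it is $\mathbb Q$--factorial. We can thus write $e=r^*e'+E$, where $e'\in N^1(\Mbar_\Gamma)$ and $E$ is an exceptional divisor with real coefficients. Then $E$ has degree zero on every contracted curve. The negativity lemma \cite[Lemma 3.39]{KM}, applied to $\pm E$, gives $E=0$.

Every irreducible curve in $\Mbar_\Gamma$ is the image of a curve in $X$. So $e'$ is nef, and it has degree zero on an irreducible curve exactly when the normalization of that curve has bounded monodromy.

\textbf{Descending to $\Mbar_g$:} The sum of the translates of $e'$ under $MCG(S)/\Gamma$ is the pullback of a nef class $D\in N^1(\Mbar_g)$. Each summand is nef. Hence, for an irreducible curve $C\subset\Mbar_g$, we have $D\cdot C=0$ if and only if $e'$ has degree zero on every component of the preimage of $C$. By Lemma \ref{lem:monodromy}, $D$ has degree zero on $C_L$, $C_T$ or $C_Y$ exactly when $\rho$ is bounded on $MCG(L|S)$, $MCG(T|S)$ or $P(Y)$, respectively.

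\textbf{Conclusion:} By hypothesis $D\cdot C_L=0$. Lemma \ref{lem:nef} gives $D\cdot C_Y=0$, which proves \eqref{item:push}. Under the hypothesis of \eqref{item:all}, the same lemma gives $D=0$. Then $e'=0$ and $e=0$, so $\rho(\Gamma)$ is bounded by Theorem \ref{thm:energy}. Since $\Gamma$ has finite index, $\rho(MCG(S))$ is bounded.
\end{proof}

The following lemma takes us from the conclusion of \eqref{item:push} to the hypothesis of \eqref{item:all}.

\begin{lemma}\label{lem:torus}
Let $\phi$ be any homomorphism defined on $MCG(S)$ that sends Dehn twists to elements of finite order. If $\phi(P(Y))$ is finite, then so is $\phi(MCG(T|S))$.
\end{lemma}

\begin{proof}
Since $g\ge3$, there is a chain $c_1,\dots,c_5$ of curves with connected complement, in which consecutive curves meet once and the others are disjoint. For $1\le j\le4$, let $T_j$ be the one-holed torus filled by $c_j\cup c_{j+1}$, and set $A_j=\phi(MCG(T_j|S))$.

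For $j\le3$, the tori $T_j$ and $T_{j+1}$ lie in a common two-holed torus $Y_j$ with connected complement. By \eqref{eq:product}, both $A_j$ and $A_{j+1}$ have finite index in $\phi(MCG(Y_j|S))$. So $A_1\cap A_4$ has finite index in $A_1$.

The tori $T_1$ and $T_4$ are disjoint, so $A_1\cap A_4$ is central in $A_1$. By Schur's theorem, $A_1$ has finite commutator subgroup. Its abelianization is also finite, because $A_1$ is generated by two elements of finite order.
\end{proof}

\section{Linear representations}\label{sec:linear}

We use local fields to detect finiteness.

\begin{lemma}\label{lem:tits}
Let $k$ be a finitely generated field, and let $H<\GL_n(k)$ be finitely generated. If $H$ is bounded in $\GL_n(F)$ for every embedding of $k$ in a local field $F$, then $H$ is finite.
\end{lemma}

\begin{proof}
An element of a finitely generated field that has infinite multiplicative order has absolute value different from $1$ under some embedding in a local field \cite[Lemma 4.1]{Tits}. Applying this to finite extensions of $k$ shows that all eigenvalues of elements of $H$ are roots of unity.

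In positive characteristic, it follows that each element of $H$ has finite order. In characteristic zero, $H$ is bounded in $\GL_n(\mathbb C)$, so its elements are diagonalizable, and the same conclusion holds. Finally, finitely generated linear torsion groups are finite \cite[Chapter 4]{Wehrfritz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi:lantern}]
\textbf{The semisimple part:} Let $\sigma$ be the semisimplification of $\rho$ over $\bar k$. Since $\ker\rho<\ker\sigma$, the representation $\sigma$ satisfies the hypotheses of the theorem. Its irreducible summands are defined, and absolutely irreducible, over a finitely generated field $k'$.

Fix an embedding of $k'$ in a local field $F$. Then $\sigma$ is semisimple over $\bar F$. By Clifford's theorem, so is its restriction to any finite-index normal subgroup. Hence Proposition \ref{prop:fixed} applies to $\sigma\colon MCG(S)\to\GL_n(F)$.

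By Proposition \ref{prop:fixed}.\eqref{item:push}, the group $\sigma(P(Y))$ is bounded for every such embedding, so it is finite by Lemma \ref{lem:tits}. By Lemma \ref{lem:torus}, $\sigma(MCG(T|S))$ is finite. Proposition \ref{prop:fixed}.\eqref{item:all} and Lemma \ref{lem:tits} now show that $\sigma$ has finite image.

\textbf{The unipotent part:} The group $U=\rho(\ker\sigma)$ is a unipotent normal subgroup of finite index in $\rho(MCG(S))$. It is therefore finitely generated and nilpotent. Suppose that $U$ is infinite, so that its abelianization is infinite. Let $U_0$ be the kernel of $U\to H_1(U;\mathbb R)$, and consider
\[
\phi\colon MCG(S)\longrightarrow\mathbf G=\rho(MCG(S))/U_0 .
\]
The discrete group $\mathbf G$ is infinite and virtually free abelian, so Proposition \ref{prop:fixed} applies to $\phi$. In $\mathbf G$, bounded means finite. As before, we see in turn that $\phi(P(Y))$, $\phi(MCG(T|S))$ and $\phi(MCG(S))=\mathbf G$ are finite. This contradiction shows that $U$ is finite, and hence so is the image of $\rho$.
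\end{proof}

\begin{proof}[Proof of Corollary \ref{cori:uniform}]
Suppose not. Then there are representations $\rho_j$ of $MCG(S)$ over fields $k_j$ that satisfy the hypotheses, with the orders of their images tending to infinity. Let $\rho$ be their ultraproduct along a non-principal ultrafilter. It is an $n$--dimensional representation over a field. It kills $DT_K$, and $|\rho(MCG(L|S))|\le b$.

By Theorem \ref{thmi:lantern}, $\ker\rho$ has finite index, so it is finitely generated. Hence $\ker\rho<\ker\rho_j$ for infinitely many $j$, a contradiction.
\end{proof}

\section{Quotients of mapping class groups}\label{sec:quotients}

\subsection{Hyperbolic quotients}
Recall that an infinite subgroup of a hyperbolic group contains an element of infinite order, and that the centralizer of such an element maps onto $\mathbb Z$ with finite kernel. The second half of the next lemma is a version of the observation that follows \cite[Conjecture 14]{BHMS}.

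\begin{lemma}\label{lem:displace}
Let $\phi\colon MCG(S)\to G$ be a homomorphism to a hyperbolic group. Then $\phi$ sends all Dehn twists to elements of finite order, and $\phi(MCG(L|S))$ is finite.
\end{lemma}

\begin{proof}
Let $\tau_c$ be the twist about a curve $c$. Since $g\ge3$, some component $Z$ of the complement of a regular neighborhood of $c$ has genus at least two. The group $MCG(Z|S)$ has finite abelianization \cite{Korkmaz}, and it contains $\tau_c$ in its center. If $\phi(\tau_c)$ had infinite order, its centralizer would give a homomorphism $MCG(Z|S)\to\mathbb Z$ that is non-zero on $\tau_c$. So $\phi(\tau_c)$ has finite order.

The complement of $L$ has four boundary curves $d_1,\dots,d_4$. It contains a four-holed sphere $L'$ bounded by $d_1,d_2,d_3$ and one more curve, which is $d_4$ when $g=3$. The complement of $L'$ is connected, so $L'$ is a lantern. Thus $A=\phi(MCG(L|S))$ and $A'=\phi(MCG(L'|S))$ are conjugate, and they commute.

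If $A$ were infinite, then $A'$ would contain an element of infinite order, centralized by $A$. So $A$ would map to $\mathbb Z$ with finite kernel. This is impossible for an infinite group generated by elements of finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmi:hyp}]
Let $\phi\colon MCG(S)\to G$ be the quotient map. By Lemma \ref{lem:displace}, Theorem \ref{thmi:lantern} applies to the composition of $\phi$ with any linear representation of $G$. A representation of a finite-index subgroup is a summand of the restriction of its induced representation. This proves (A).

For (B), suppose that $G$ is infinite and has such an action. By (A), $G$ is not virtually cyclic, so no finite-index subgroup fixes a point at infinity. Hence Proposition \ref{prop:fixed} applies to the resulting action of $MCG(S)$. Since $G$ acts properly, a subgroup of $G$ has bounded image in the isometry group if and only if it is finite. Proposition \ref{prop:fixed}.\eqref{item:push}, Lemma \ref{lem:torus} and Proposition \ref{prop:fixed}.\eqref{item:all} then show that $G$ is finite, a contradiction.
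\end{proof}

\subsection{Relatively hyperbolic quotients}
Fix a finite set $F\subset MCG(S)$ and a non-abelian free convex-cocompact subgroup $Q$. Let $\mathfrak S^{\ge1}$ be the set of isotopy classes of essential subsurfaces that have no annulus or pair of pants as a component. We use the case $i=1$ of \cite[Theorem 7.1]{BHMS}. It gives a quotient $\bar G=MCG(S)/N$ with the following properties.
\begin{enumerate}[(I)]
\item $F$ and $Q$ inject in $\bar G$, and $\mathcal C(S)/N$ is unbounded.
\item $\bar G$ is hierarchically hyperbolic with index set $\mathfrak S^{\ge1}/N$. Two domains are nested, or orthogonal, exactly when they have nested, or disjoint, representatives.
\item The hyperbolic spaces of the domains all of whose components have complexity one are uniformly bounded. (For disconnected domains this holds because they are joins.)
\end{enumerate}
By construction, $N$ contains a power of every Dehn twist, and $MCG(Z|S)$ has finite image in $\bar G$ whenever $Z$ has complexity one.

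That theorem is stated under the residual finiteness hypothesis, but the case $i=1$ does not need it. The steps $i=-1,0$ are unconditional in \cite{BHMS}. In the step $i=1$, the hypothesis serves only to choose deep finite-index subgroups of the hyperbolic groups attached to complexity one subsurfaces. In \cite[Section 8]{BHMS} these groups are identified, up to finite index and finite kernel, with quotients of $\mathrm{PSL}_2(\mathbb Z)$ or of its finite-index subgroups by large powers of the parabolic elements. They are therefore virtually closed surface groups, and so they are residually finite.

We also need a theorem of Russell \cite[Theorem 4.3]{Russell}. Suppose that a hierarchically hyperbolic group has an invariant set $\mathcal I$ of non-maximal domains such that:
\begin{itemize}
\item any two orthogonal domains are nested in a common element of $\mathcal I$;
\item no domain is nested in two distinct elements of $\mathcal I$.
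\end{itemize}
Then the group is hyperbolic relative to subgroups whose cosets coarsely coincide with the product regions of the elements of $\mathcal I$.

\begin{proof}[Proof of Theorem \ref{thmi:genus3}]
A lantern has complexity one, so $\bar G$ has no infinite linear image by Theorem \ref{thmi:lantern}. Together with (I) and (II), this proves the first statement.

\textbf{Discarding bounded domains:} Let $\mathfrak S'\subset\mathfrak S^{\ge1}/N$ consist of the domains that have a component of complexity at least two. This set is invariant, and it contains every domain in which one of its elements is nested. By (III), the discarded domains have uniformly bounded hyperbolic spaces.

We claim that $(\bar G,\mathfrak S')$ is still hierarchically hyperbolic. Only three axioms assert the existence of domains. In the orthogonality axiom, the required container has an element of $\mathfrak S'$ nested in it, so it lies in $\mathfrak S'$. In the uniqueness and large links axioms, raise the thresholds above the bound in (III). Every domain with a projection above the threshold then lies in $\mathfrak S'$, as does every domain in which it is nested. This proves the claim.

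\textbf{Orthogonality in genus three:} Now let $g=3$, so that $\chi(S)=-4$. A connected subsurface of complexity at least two has Euler characteristic at most $-2$, with equality only for a two-holed torus. So two orthogonal elements of $\mathfrak S'$ are represented by a two-holed torus $Y$ and its complement $Y^c$, which is also a two-holed torus.

Let $\mathcal I$ be the set of classes of the subsurfaces $Y\sqcup Y^c$ of this form. The first of Russell's conditions holds by construction. An element of $\mathfrak S'$ nested in the class of $Y\sqcup Y^c$ is the class of $Y$, of $Y^c$, or of $Y\sqcup Y^c$. Each of these determines the $N$--orbit of $Y\sqcup Y^c$, so the second condition holds too.

Hence $\bar G$ is relatively hyperbolic. The product regions of elements of $\mathcal I$ have bounded image in $\mathcal C(S)/N$, which is unbounded by (I). So the peripheral subgroups have infinite index.
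\end{proof}

\begin{proof}[Proof of Corollary \ref{cori:lp}]
An infinite finitely generated group that is hyperbolic relative to subgroups of infinite index has an affine isometric action on an $\ell^p$ space with unbounded orbits, for all large $p$ \cite{CD}. Pull back this action from $\bar G$ to $MCG(S)$.
\end{proof}

\end{document}
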